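\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Rmk}{Remark}[section]

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\cc}{\mathfrak c}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title{Veech surfaces without non-periodic connection points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Veech surface can have a non-periodic connection point only if the class number of its trace field is at most the number of cusps of its Veech group. To do so, we use Dehn twists to find separatrices through a given point whose holonomy vectors have prescribed common divisors. This gives non-arithmetic Veech surfaces all of whose connection points are periodic. They include the regular $n$-gon surfaces and the Bouw--M\"oller surfaces of type $(m,n)$, for every $m$ and every $n$ in a set of density one. A refinement modulo two shows that the double regular $37$-gon is also an example.
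\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

W.~Veech \cite{V} proved that when the affine group of a translation surface gives a lattice in $\SL_2(\R)$, the flow in the direction of any saddle connection is periodic. P.~Hubert and T.~A.~Schmidt \cite{HS} singled out the \emph{connection points} of such a surface: these are the regular points $P$ such that every separatrix through $P$ is a saddle connection. Periodic points, those of finite orbit under the affine group, always have this property. Hubert and Schmidt showed that marking a \emph{non-periodic} connection point gives a surface whose Veech group is infinitely generated.

This raises the problem of deciding which Veech surfaces have non-periodic connection points. Arithmetic surfaces have none. If the trace field $K$ is quadratic then, by a theorem of C.~McMullen \cite{McM}, every regular point with coordinates in $K$ is a connection point, and all but finitely many of these are non-periodic \cite{GHS}. To our knowledge, the problem has not been decided for any surface whose trace field is of degree at least three. In particular, it has remained possible that every non-arithmetic Veech surface has a non-periodic connection point.

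The closest results are those of J.~Boulanger. He proved that the centers of the double heptagon are not connection points \cite{B1}. He then excluded a large family of points on the double $n$-gon, for odd $n\ge 7$ other than $9$, by moving the point with twists and reducing slopes modulo two \cite{B2}. That reduction, which goes back to \cite{BR, Wo}, is one of two known algebraic ways to see that a direction defined over $K$ is not periodic. The other uses the class group of $K$; see \cite{HMTY, AS}, and \cite{Wi} for a recent account. A congruence cannot by itself exclude every point. If the coordinates of $P$ have a large power of two as denominator, then all the separatrices through $P$ have the same slope modulo two, and this may well be the slope of a periodic direction.

Here we show that no choice of denominator evades the class group. Through any non-periodic point with coordinates in $K$ there pass separatrices of every ideal class. We thus determine all of the connection points of almost every regular polygon surface.

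\subsection{Main results}
Definitions are recalled in Section~\ref{s:back}. Our first result applies to all Veech surfaces.

\begin{Thm}\label{t:general}
Let $X$ be a Veech surface of trace field $K$. If $X$ has a non-periodic connection point, then the class number of $K$ is at most the number of cusps of the Veech group of $X$.
\end{Thm}

For odd $n\ge5$, let $X_n$ be the surface glued from two regular $n$-gons. For even $n \ge 8$, let it be the surface glued from one. In either case the Veech group is conjugate to a subgroup of index at most two in the Hecke group $G_n$, of signature $(2,n,\infty)$, see \cite{V}. For these groups we can say more.

\begin{Thm}\label{t:Hecke}
Suppose that the Veech group of $X$ is commensurable with a conjugate of $G_n$, and that $X$ has a non-periodic connection point. Then:
\begin{itemize}
\item[(i.)] the field $K=\Q(\cos 2\pi/n)$ has class number one;
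\item[(ii.)] if $n$ is odd, the ray class group of $K$ modulo $2$ is trivial.
\end{itemize}
\end{Thm}

These conditions usually fail. Let $X_{m,n}$ be the surface of type $(m,n)$ of Bouw and M\"oller \cite{BM, Ho}. The surfaces of Ward \cite{Wa} form the case $m=3$. Let $\mathcal N$ be the set of positive integers divisible by four distinct primes $p_1,p_2,\ell_1,\ell_2$, all congruent to $1$ modulo $4$, such that each $p_i$ is a square modulo each $\ell_j$.

\begin{Thm}\label{t:examples}
The set $\mathcal N$ has natural density one. On each of the following non-arithmetic Veech surfaces, every connection point is periodic:
\begin{itemize}
\item[(i.)] $X_n$ and $X_{m,n}$, for $n\in\mathcal N$ and any $m\ge2$;
\item[(ii.)] $X_n$, for $n$ an odd multiple of $37$.
\end{itemize}
\end{Thm}

By work of Apisa, Saavedra and Zhang \cite{ASZ}, the periodic points of $X_n$ are its non-singular Weierstrass points. For $n$ as in Theorem~\ref{t:examples}, these are therefore exactly the connection points.

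Our criteria do not cover every $n$. In particular they say nothing about the double heptagon, see Remark~\ref{r:seven}. Whether some Veech surface with trace field of degree at least three has a non-periodic connection point remains open.

\section{Background}\label{s:back}

\subsection{Translation surfaces, Veech groups, trace fields}\label{ss:veech}
Throughout, $X$ is a compact translation surface of genus at least two and $\Sigma$ is its set of cone points. A \emph{separatrix} is a straight line leaving a cone point, continued until it meets $\Sigma$ again, if it ever does. When it does, it is a \emph{saddle connection}. The \emph{holonomy} of a path is its displacement vector in $\R^2$. We let $\Lambda\subset\R^2$ be the image of $H_1(X,\Sigma;\Z)$ under holonomy. This is a finitely generated group.

The \emph{Veech group} $\Gamma\subset\SL_2(\R)$ consists of the derivatives of the orientation preserving affine homeomorphisms of $X$. It preserves $\Lambda$. The traces of its elements generate the \emph{trace field} $K$. We always assume that $X$ is a \emph{Veech surface}, meaning that $\Gamma$ is a lattice. It is \emph{arithmetic} when $K=\Q$. We use two standard results.

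\begin{Prop}[Veech \cite{V}]\label{p:veech}
The directions of the saddle connections of $X$ are exactly the directions fixed by parabolic elements of $\Gamma$. In such a direction, $X$ is a finite union of saddle connections and cylinders of closed geodesics, and some affine map acts on each of the cylinders as a non-zero power of the Dehn twist.
\end{Prop}

We call these directions \emph{periodic}. Their $\Gamma$-orbits correspond to the cusps of $\Gamma$.

\begin{Prop}[Kenyon--Smillie {\cite[Appendix]{KS}}, McMullen {\cite[\S 9]{McM}}]\label{p:field}
The field $K$ is a number field, and it is generated by the trace of any one hyperbolic element of $\Gamma$. The $\Q$-span of $\Lambda$ is a $K$-vector space of dimension two.
\end{Prop}

After a linear change of coordinates, we may therefore assume that $X$ is \emph{normalized}: the horizontal and vertical directions are periodic, and $\Q\Lambda=K^2$. Then $\Gamma\subset\SL_2(K)$. We write $\OO$ for the ring of integers of $K$, and $d=[K:\Q]$.

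Fix affine maps $\phi$ and $\phi'$ as in Proposition~\ref{p:veech} for the horizontal and vertical directions, of respective derivatives
\[
\begin{pmatrix}1&\mu\\0&1\end{pmatrix},\qquad \begin{pmatrix}1&0\\ \mu'&1\end{pmatrix},\qquad \mu,\mu'>0 .
\]
The product of these matrices has trace $2+\mu\mu'>2$, and hence
\begin{equation}\label{e:generate}
K=\Q(\mu\mu').
\end{equation}
Cylinders are taken to be open and maximal. A horizontal cylinder $C$ has the form $(\R/c\Z)\times(0,h)$, and on it $\phi(x,y)=(x+\mu y,y)$. A vertical cylinder $C'$ has the form $(0,h')\times(\R/c'\Z)$, and on it $\phi'(x,y)=(x,y+\mu'x)$. The numbers $c,h,c',h'$ are coordinates of vectors of $\Lambda$, so they lie in $K$, and
\begin{equation}\label{e:moduli}
\mu h/c\ \text{ and }\ \mu'h'/c'\ \text{ are positive integers.}
\end{equation}
The \emph{relative height} of the point $(x,y)$ is $y/h$ in $C$, and $x/h'$ in $C'$.

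\subsection{Connection points}
Let $X$ be normalized and let $P\in X\setminus\Sigma$. The \emph{orbit} of $P$ always means its orbit under the affine group, and $P$ is \emph{periodic} if this is finite. A \emph{segment to $P$} is an initial piece of a separatrix that ends at $P$. Thus $P$ is a connection point exactly when every segment to $P$ has periodic direction. This property is shared by all of the points in the orbit of $P$.

The holonomies of any two paths from $\Sigma$ to $P$ differ by an element of $\Lambda$. We call $P$ a \emph{$K$-point} if they lie in $K^2$. They then lie in $N^{-1}\Lambda$ for some positive integer $N$. Since $\Gamma$ preserves $\Lambda$, the same $N$ serves for the whole orbit of $P$. The following is well known.

\begin{Lem}\label{l:Kpoint}
Every connection point is a $K$-point.
\end{Lem}

\begin{proof}
Triangulate $X$ by saddle connections, and join the connection point $P$ to the vertices of a closed triangle containing it. Two of the resulting segments are not parallel. As their directions are periodic, their holonomies have the form $tv$ and $t'v'$, where $v,v'$ is a basis of $K^2$ and $t,t'\in\R$. Since $tv-t'v'\in\Lambda\subset K^2$, we have $t,t'\in K$.
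\end{proof}

\subsection{The content of a vector}\label{ss:content}
Let $L$ be an \emph{$\OO$-lattice}, that is, a finitely generated $\OO$-submodule of $K^2$ of rank two.

\begin{Def}
The \emph{content} of a non-zero $w\in K^2$, with respect to $L$, is the fractional ideal
\[
\cc(w)=\{a\in K : aw\in L\}^{-1}.
\]
\end{Def}

We have $\cc(tw)=t\,\cc(w)$ for $t\in K^\times$, so the ideal class of $\cc(w)$ depends only on the line spanned by $w$. We also have $\cc(\gamma w)=\cc(w)$ whenever $\gamma L=L$.

For each prime ideal $\pp$, the integer $\ord_\pp\cc(w)$ is the largest $e$ such that $w\in\pp^eL_\pp$, where the subscript denotes completion. It is thus a locally constant function of $w\neq0$ for the $\pp$-adic topology. For all but finitely many $\pp$ we have $L_\pp=\OO_\pp^2$, and then
\begin{equation}\label{e:min}
\ord_\pp\cc(w)=\min\{\ord_\pp w_1,\ \ord_\pp w_2\},\qquad w=(w_1,w_2).
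\end{equation}

The \emph{ray class group modulo $2$} is the group of fractional ideals prime to $2$, modulo the principal ideals having a generator congruent to $1$ modulo $2$. We impose no sign conditions. A prime ideal has \emph{degree one} if its residue field is a prime field. Every ideal class, and every ray class, contains infinitely many prime ideals of degree one. Indeed, the primes in the class have positive Dirichlet density, while those of higher degree have density zero \cite[Chapter VII, \S 13]{Ne}.

\section{Separatrices of prescribed content}

In this section $X$ is normalized and $P$ is a non-periodic $K$-point. We first find a family of segments to points of the orbit of $P$ whose holonomies depend linearly on three integers. We then choose these integers by congruences.

\subsection{Irrational heights}
The relation between periodicity and rational heights is from \cite{GHS}. We need it in the following form.

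\begin{Lem}\label{l:irrational}
Some point of the orbit of $P$ has irrational relative height in a horizontal or a vertical cylinder.
\end{Lem}

\begin{proof}
Suppose not. Let $C$ be a horizontal cylinder, of height $h$. The height $y$ in $C$ of a point of the orbit is the second coordinate of a vector of $N^{-1}\Lambda$. Thus all of these heights lie in one finitely generated subgroup of $\R$. By assumption they also lie in $\Q h$. A finitely generated subgroup of $\Q h$ is cyclic, so only finitely many $y\in(0,h)$ occur.

It follows that the orbit lies on finitely many horizontal closed geodesics and saddle connections. In the same way it lies on finitely many vertical ones. The two families meet in a finite set, and so $P$ is periodic, a contradiction.
\end{proof}

\subsection{Twisting into a transverse cylinder}

\begin{Lem}\label{l:family}
Suppose that a point of the orbit of $P$ has irrational relative height $\rho$ in the horizontal cylinder $C$. Let $C'$ be a vertical cylinder that meets $C$, and let $\alpha=\mu h\rho$. Then $\alpha/c$ is a non-zero integer multiple of $\rho$, and there are $x_0,y_0\in K$, with $0<x_0<h'$, such that the following hold whenever $i,j\in\Z$ and
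\[
0<x_0+i\alpha+jc<h' .
\]
\begin{itemize}
\item[(i.)] Some point $Q$ of the orbit of $P$ has relative height $(x_0+i\alpha+jc)/h'$ in $C'$.
\item[(ii.)] For every $k\in\Z$, there is a segment to $Q$ of holonomy
\begin{equation}\label{e:family}
w(i,j,k)=(\,x_0+i\alpha+jc,\ y_0+kc'\,).
\end{equation}
\end{itemize}
The same holds with the roles of horizontal and vertical exchanged.
\end{Lem}

\begin{proof}
The assertion about $\alpha/c$ follows from \eqref{e:moduli}. Let $\eta$ be the closed horizontal geodesic through the given point. A vertical closed geodesic through a point of $C\cap C'$ runs from the bottom of $C$ to its top, so $\eta$ meets $C'$. Let $J$ be a component of $\eta\cap C'$. It is an open arc of length $h'$ that crosses $C'$ from left to right. Identify $\eta$ with $\R/c\Z$ so that $J=(0,h')$.

The map $\phi$ acts on $\eta$ as translation by $\alpha$. Since $\alpha/c$ is irrational, some point $Q_0$ of the orbit of $P$ lies in $J$, say at $x_0$. For $i,j$ as in the statement, $Q=\phi^i(Q_0)$ is the point $\xi=x_0+i\alpha+jc$ of $J$. This gives (i).

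Now lift to the strip $[0,h']\times\R$ that covers the closed cylinder, placing a lift of $J$ on the horizontal axis. The left boundary of $C'$ contains a cone point, and for a suitable $y_0$ this has lifts at $(0,-y_0-kc')$ for all $k\in\Z$. The straight segment from such a lift to $(\xi,0)$ lies in the open strip, except for its initial point. It therefore projects to a segment to $Q$, of holonomy \eqref{e:family}. Finally, $(x_0,y_0)\in K^2$ because $Q_0$ is a $K$-point.
\end{proof}

We will need $\alpha/c$ to tell apart the prime ideals of $K$ that lie above one rational prime. It must then generate $K$, and we now arrange this.

\begin{Lem}\label{l:primitive}
Let $a_0,a_1,a_2\in K$, with $a_1$ and $a_2$ linearly independent over $\Q$. Then there are $i,j\in\Z$ such that $z=a_0+ia_1+ja_2$ lies in $(0,1)$ and $a_1,a_2\in\Q(z)$.
\end{Lem}

\begin{proof}
The set $Z$ of pairs $(i,j)\in\Z^2$ with $0<z<1$ is infinite, as $\Z a_1+\Z a_2$ is dense in $\R$. Any line meets $Z$ in a finite set. Indeed, if the line has more than one integer point, then the values of $z$ at its integer points form a non-constant arithmetic progression.

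Let $\sigma,\tau$ be embeddings of $K$ in $\mathbb C$ that differ on $a_1$ or on $a_2$. The pairs $(i,j)$ with $\sigma(z)=\tau(z)$ all lie on one line. We may thus choose $(i,j)\in Z$ such that $\sigma(z)\ne\tau(z)$ for all such $\sigma,\tau$. Any two embeddings that agree on $z$ then agree on $a_1$ and $a_2$, and so $a_1,a_2\in\Q(z)$.
\end{proof}

\begin{Lem}\label{l:generator}
Some point of the orbit of $P$ has, in a horizontal cylinder, a relative height that is irrational and generates $K$.
\end{Lem}

\begin{proof}
Suppose that a point of the orbit has irrational relative height $\rho$ in a horizontal cylinder $C$, and let $C'$ be a vertical cylinder meeting $C$. We apply Lemma~\ref{l:primitive} to $x_0/h'$, $\alpha/h'$ and $c/h'$. By Lemma~\ref{l:family}, some point of the orbit has a relative height $\rho'$ in $C'$ such that $\Q(\rho')$ contains $\alpha/h'$ and $c/h'$. Thus
\[
\rho\in\Q(\rho'),\qquad c/h'\in\Q(\rho').
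\]
In particular $\rho'$ is irrational. The same step leads from a vertical cylinder to a horizontal one, so Lemma~\ref{l:irrational} shows that a starting point as above exists.

Taking this step from $C'$ back to $C$, we find a point of the orbit of relative height $\rho''$ in $C$, with
\[
\rho'\in\Q(\rho''),\qquad c'/h\in\Q(\rho'').
\]
Hence $\rho''$ is irrational and $\Q(\rho'')$ contains $(c/h')(c'/h)$. By \eqref{e:moduli} this product is a non-zero rational multiple of $\mu\mu'$, so $\Q(\rho'')=K$ by \eqref{e:generate}.
\end{proof}

\subsection{Inserting a single prime}

\begin{Prop}\label{p:insert}
Let contents be taken with respect to any $\OO$-lattice $L$, and let $\mathcal W$ be the set of holonomies of segments to points of the orbit of $P$. There is $w_0\in\mathcal W$ with the following property. Let $M$ be a positive integer. Then for all but finitely many prime ideals $\qq$ of degree one, there is $w\in\mathcal W$ such that
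\[
\cc(w)=\qq\,\cc(w_0)\qquad\text{and}\qquad w-w_0\in M\OO^2 .
\]
\end{Prop}

\begin{proof}
We apply Lemma~\ref{l:family} to the point given by Lemma~\ref{l:generator}, and let $w_0=(x_0,y_0)$. The number $\theta=\alpha/c$ is irrational and generates $K$. Let $\beta=x_0/c$, so that the first coordinate of $w(i,j,k)$ is
\[
\xi=c\,(\beta+i\theta+j).
\]

Choose a finite set $S$ of rational primes, so large that each $p\notin S$ satisfies:
\begin{itemize}
\item[(a)] $p>d$, $p\nmid M$, and $p$ is unramified in $K$;
\item[(b)] at each $\pp\mid p$, we have $L_\pp=\OO_\pp^2$, the numbers $x_0,\alpha,c,c'$ are units, and $y_0$ is integral;
\item[(c)] the residue of $\theta$ generates the ring $\OO/p\OO$.
\end{itemize}
Condition (c) excludes only finitely many primes, because $K=\Q(\theta)$. By (b) and \eqref{e:min}, the ideal $\cc(w_0)$ involves only primes above $S$.

Let $R$ be a large power of the product of the primes in $S$. If $R$ divides $i$, $j$ and $k$, then $w(i,j,k)$ is close to $w_0$ at each prime above $S$, and their difference is integral at all other primes. We can thus fix $R$ so that, for all such triples,
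\begin{equation}\label{e:atS}
w(i,j,k)-w_0\in M\OO^2,\qquad \ord_\pp\cc\big(w(i,j,k)\big)=\ord_\pp\cc(w_0)\ \text{ for $\pp$ above $S$.}
\end{equation}

Now let $\qq$ be a prime ideal of degree one, above a rational prime $q\notin S$.

\medskip
\noindent\emph{The choice of $i$ and $j$.} Take $r,b\in\Z$ with $\theta\equiv r$ and $\beta\equiv b$ modulo $\qq$. If $\qq'$ is another prime above $q$, then $\theta\not\equiv r$ modulo $\qq'$. For otherwise, by (c), every element of $\OO$ would be congruent to a rational integer modulo $\qq\qq'$, whereas $\OO/\qq\qq'$ has characteristic $q$ and more than $q$ elements.

Whenever $j\equiv-b-ir \pmod q$, we have
\[
\beta+i\theta+j\equiv(\beta-b)+i(\theta-r) \pmod{q}.
\]
The right side is zero modulo $\qq$. Modulo each other $\qq'$ above $q$, it is zero for at most one residue $i$ modulo $q$. Since $q>d$, we can choose $i$ and $j$ so that $\qq$ is the only prime above $q$ that divides $\xi$. As $\ord_\qq q=1$, replacing $j$ by $j+q$ if necessary gives
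\begin{equation}\label{e:atq}
\ord_\qq\xi=1,\qquad \ord_{\qq'}\xi=0\ \text{ for every other }\qq'\mid q .
\end{equation}

These conditions depend only on $(i,j)$ modulo $q^2$. By the Chinese remainder theorem there is a coset of $Rq^2\Z^2$ in $R\Z^2$ on which they hold. As $\theta$ is irrational, the values of $\xi$ on this coset are dense in $\R$. We fix $(i,j)$ in the coset with $0<\xi<h'$.

\medskip
\noindent\emph{The choice of $k$.} Let $S'$ be the set of rational primes outside $S\cup\{q\}$ that lie below a prime dividing $\xi$. It is finite, since $\xi\neq0$. We require that:
\begin{itemize}
\item $k\equiv0\pmod R$;
\item $y_0+kc'\equiv0\pmod\qq$;
\item $y_0+kc'\not\equiv0\pmod\pp$, for every $\pp$ above a prime $p\in S'$.
\end{itemize}
The second requirement defines one class modulo $q$, since $\qq$ has degree one and $c'$ is a unit at $\qq$. For each $p\in S'$, the third excludes at most $d<p$ classes modulo $p$. Hence such a $k$ exists.

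\medskip
Let $w=w(i,j,k)$. It belongs to $\mathcal W$ by Lemma~\ref{l:family}. By \eqref{e:min}, \eqref{e:atq} and the choice of $k$, we have $\ord_\qq\cc(w)=1$. At every other prime not above $S$, both coordinates of $w$ are integral and at least one is a unit. Together with \eqref{e:atS}, this gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:general}]
Normalize $X$, and let $P$ be a non-periodic connection point. It is a $K$-point by Lemma~\ref{l:Kpoint}. We take contents with respect to $L=\OO\Lambda$. Since $\Gamma$ preserves $L$, the ideal class of a periodic direction depends only on its $\Gamma$-orbit. We thus have a map from the cusps of $\Gamma$ to the class group of $K$.

Every point of the orbit of $P$ is a connection point, so every vector of $\mathcal W$ has periodic direction. By Proposition~\ref{p:insert}, the image of our map contains the class of $\qq\,\cc(w_0)$ for all but finitely many $\qq$ of degree one. Each ideal class contains infinitely many such $\qq$, and so the map is surjective.
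\end{proof}

\section{The Hecke groups}

Let $\lambda=2\cos\pi/n$. The group $G_n$ is generated by
\[
T=\begin{pmatrix}1&\lambda\\0&1\end{pmatrix}\qquad\text{and}\qquad U=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\]
and its parabolic fixed points form the single orbit $G_n\cdot\infty$. The subgroup generated by $-I$, $T$ and $UTU^{-1}$ is normal, and $G_n$ is the union of this subgroup and its coset by $U$. The parabolic fixed points are therefore the images of $\infty$ and $0$ under the subgroup. Conjugation by a diagonal matrix takes $T$ and $UTU^{-1}$ to
\[
A=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad B=\begin{pmatrix}1&0\\-\lambda^2&1\end{pmatrix}.
\]
Let $H=\langle A,B\rangle$, and let $\mathcal V=He_1\cup He_2$, where $e_1,e_2$ is the standard basis.

\begin{Lem}\label{l:heckeForm}
Suppose that the Veech group of $X$ is commensurable with a conjugate of $G_n$. Then $K=\Q(\lambda^2)=\Q(\cos2\pi/n)$, and $X$ can be normalized so that its periodic directions are those of the vectors of $\mathcal V$.
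\end{Lem}

\begin{proof}
After a linear change of coordinates, $\Gamma$ is commensurable with $H$. The two groups then have the same parabolic fixed points, so the periodic directions are as stated. For some $r\ge1$, the group $\Gamma$ contains $A^r$ and $B^{-r}$. Their product has trace $2+r^2\lambda^2$, and thus $K=\Q(\lambda^2)$ by Proposition~\ref{p:field}. Rescale $X$ so that some horizontal saddle connection has holonomy $e_1$. Then $\Lambda$ also contains $B^{-r}e_1-e_1=r\lambda^2e_2$, and so $\Q\Lambda=K^2$.
\end{proof}

The following is a convenient form of the reduction modulo two of \cite{BR, Wo}.

\begin{Lem}\label{l:form}
Let $\Phi(a,b)=\lambda^2a^2+\lambda^2ab+b^2$. For each $v\in\mathcal V$, the value $\Phi(v)$ is congruent to $\lambda^2$ or to $1$ modulo $2\OO$.
\end{Lem}

\begin{proof}
We have $\Phi(e_1)=\lambda^2$ and $\Phi(e_2)=1$, and $H\subset\SL_2(\OO)$. The identities
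\[
\Phi(a+b,b)=\Phi(a,b)+2\lambda^2(ab+b^2),\qquad \Phi(a,b-\lambda^2a)=\Phi(a,b)-2\lambda^2ab
\]
show that $A$ and $B$ preserve $\Phi$ modulo $2$ on $\OO^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Hecke}]
Normalize $X$ as in Lemma~\ref{l:heckeForm}, and take contents with respect to $L=\OO^2$. A non-zero vector of $K^2$ of periodic direction has the form $tv$, with $t\in K^\times$ and $v\in\mathcal V$. Since $\cc(v)=\OO$, its content is $t\OO$.

By Lemma~\ref{l:Kpoint}, we may apply Proposition~\ref{p:insert} to the given non-periodic connection point. Every vector of $\mathcal W$ has periodic direction. Write $w_0=t_0v_0$ as above. By Lemma~\ref{l:form}, and because $\Phi$ is positive definite, $\Phi(w_0)$ is a non-zero element of $K$. We can therefore choose $M$, a power of two, such that $w-w_0\in M\OO^2$ implies
\begin{equation}\label{e:ratio}
\Phi(w)/\Phi(w_0)\equiv1\pmod\pp\qquad\text{for every }\pp\mid2 .
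\end{equation}
For all but finitely many $\qq\nmid2$ of degree one, we obtain $w=tv$ satisfying \eqref{e:ratio}, with $\qq=(t/t_0)\OO$. Thus all but finitely many primes of degree one are principal. This proves (i).

Now let $n$ be odd. Then $2$ is unramified in $K$. Furthermore $\lambda=-(\zeta+\zeta^{-1})$ for a primitive $n$th root of unity $\zeta$, so $\lambda$ is a unit of $\OO$. By Lemma~\ref{l:form} there is $e\in\{0,\pm1\}$ such that $\Phi(v)/\Phi(v_0)\equiv\lambda^{2e}$ modulo $2$. The generator $g=\lambda^e\,t/t_0$ of $\qq$ then satisfies
\[
g^2\equiv \frac{t^2\,\Phi(v)}{t_0^2\,\Phi(v_0)}=\frac{\Phi(w)}{\Phi(w_0)}\equiv1\pmod\pp\qquad\text{for every }\pp\mid2 .
\]
In characteristic two this forces $g\equiv1$ modulo each such $\pp$. As $2$ is unramified, $g\equiv1$ modulo $2\OO$. So all but finitely many primes of degree one lie in the trivial ray class, and (ii) follows.
\end{proof}

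\begin{Rmk}\label{r:seven}
For $n=7$ the class number is one and $\OO/2\OO$ is the field of eight elements, whose multiplicative group is generated by the unit $\lambda$. Both conclusions of Theorem~\ref{t:Hecke} thus hold, and our method gives no information.
\end{Rmk}

\section{Class numbers of the trace fields}

Cornell and Rosen \cite{CR} showed that real cyclotomic fields whose conductors have many prime factors have non-trivial class groups. We give a direct argument for the case that we need. Write $h(F)$ for the class number of a field $F$.

We recall Chevalley's ambiguous class number formula \cite[Chapter 13, \S 4]{La}. Let $F/E$ be a quadratic extension of totally real fields, ramified at exactly $s$ primes of $E$. Then the number of ideal classes of $F$ fixed by the Galois group is
\begin{equation}\label{e:chevalley}
\frac{h(E)\;2^{\,s-1}}{[\,\OO_E^\times:\OO_E^\times\cap N_{F/E}F^\times\,]}\,.
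\end{equation}

\begin{Lem}\label{l:classNumber}
Let $n\in\mathcal N$, and let $K$ be a real abelian number field containing $\cos2\pi/n$. Then $h(K)\ge4$.
\end{Lem}

\begin{proof}
With $p_1,p_2,\ell_1,\ell_2$ as in the definition of $\mathcal N$, let
\[
E=\Q(\sqrt{p_1},\sqrt{p_2}),\qquad F=E(\sqrt{\ell_1\ell_2}).
\]
The four primes divide $n$ and are congruent to $1$ modulo $4$, so $F\subset K$. Both $\ell_1$ and $\ell_2$ split completely in $E$, and so $F/E$ is ramified at eight primes. The square of a unit of $E$ is a norm, so the index in \eqref{e:chevalley} is at most $2^4$. Hence $h(F)\ge 2^7/2^4=8$.

Let $F'$ be the Hilbert class field of $F$. The field $F'\cap K$ is abelian over $\Q$ and unramified over $F$. Its inertia groups over $\Q$ therefore have order two at our four primes, and are trivial elsewhere. By Minkowski's theorem they generate its Galois group, so $[F'\cap K:\Q]\le16$. Since $[F:\Q]=8$, we have $[F'\cap K:F]\le2$. Now $F'K/K$ is abelian and unramified at every place, of degree $[F':F'\cap K]\ge h(F)/2\ge4$. This degree divides $h(K)$.
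\end{proof}

\begin{Lem}\label{l:density}
The set $\mathcal N$ has natural density one.
\end{Lem}

\begin{proof}
If $\mathcal P$ is a finite set of primes, then the integers with at most one prime factor in $\mathcal P$ have density
\[
\prod_{p\in\mathcal P}\Big(1-\frac1p\Big)\cdot\Big(1+\sum_{p\in\mathcal P}\frac1{p-1}\Big).
\]
This tends to zero as $\sum_{p\in\mathcal P}1/p\to\infty$. By Dirichlet's theorem it follows that, for any fixed $a$, almost all integers have two distinct prime factors congruent to $1$ modulo $a$.

Given $\varepsilon>0$, choose a finite set $\mathcal P$ of primes congruent to $1$ modulo $4$ for which the displayed density is less than $\varepsilon$. Let $a=4\prod_{p\in\mathcal P}p$. Outside a set of upper density less than $\varepsilon$, an integer has two prime factors $p_1,p_2\in\mathcal P$ and two prime factors $\ell_1,\ell_2\equiv1\pmod a$. By quadratic reciprocity, it lies in $\mathcal N$.
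\end{proof}

\begin{Lem}\label{l:37}
If $n$ is an odd multiple of $37$, then the ray class group modulo $2$ of $K=\Q(\cos2\pi/n)$ is non-trivial.
\end{Lem}

\begin{proof}
The subfield $F=\Q(\sqrt{37})$ of $K$ has class number one, and $2$ is inert in it. Its fundamental unit is
\[
6+\sqrt{37}=1+2\cdot\frac{5+\sqrt{37}}2\,,
\]
so all of its units are congruent to $1$ modulo $2$. The ray class group of $F$ modulo $2$ is therefore $(\OO_F/2\OO_F)^\times$, of order three. The corresponding class field $F'$ is a totally real cubic extension of $F$, tamely ramified at $2$ and unramified elsewhere.

Since $2$ is unramified in $K$, the extension $F'K/K$ is non-trivial. It is abelian, totally real, unramified outside $2$ and tamely ramified above $2$. Its conductor thus divides $2\OO$, and its Galois group is a quotient of the ray class group of $K$ modulo $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:examples}]
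The first assertion is Lemma~\ref{l:density}. The statements for $X_n$ follow from Theorem~\ref{t:Hecke}, by Lemmas~\ref{l:classNumber} and~\ref{l:37}.

By \cite{BM, Ho}, the Veech group of $X_{m,n}$ is a lattice with at most two cusps, whose trace field is
\[
\Q\big(\cos2\pi/m,\ \cos2\pi/n,\ \cos(\pi/m)\cos(\pi/n)\big).
\]
For $n\in\mathcal N$, this field has class number at least four by Lemma~\ref{l:classNumber}. Theorem~\ref{t:general} then excludes non-periodic connection points. In all cases the trace field differs from $\Q$, so the surfaces are non-arithmetic.
\end{proof}

\end{document}
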